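\documentclass[12pt]{amsart}

\usepackage[top=1.6cm,bottom=2cm,left=1.1in,right=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cN}{\mathcal N}

\title[Boundary Cases of the $J$-Equation by Duality]
{Boundary Cases of the $J$-Equation by Duality:
Short Proofs of Rigidity and Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Fu and Zhang on boundary cases
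of the $J$-equation. For a $J$-semistable pair, divisorial rigidity follows
from one inequality for closed positive currents. Under the smooth boundary
cone condition, we obtain a barrier with poles on the destabilizing divisors
by applying the Hahn--Banach theorem to the linearized cone condition. No
Hodge-type inequality is needed. The global $C^0$ estimate then follows by
applying one contact set estimate to the dyadic multiples of the barrier.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ and $\chi$ be K\"ahler forms on a compact connected complex
manifold $M$ of dimension $n\geq2$. For a real $(1,1)$-form $\eta$, put
\[
F_p(\eta):=\eta^p-p\,\eta^{p-1}\wedge\omega,\qquad 1\leq p\leq n.
\]
The $J$-equation of Donaldson~\cite{Donaldson} and X.~Chen~\cite{XChen} is
the equation $F_n(\eta)=0$ for a K\"ahler form $\eta\in[\chi]$. When
$\int_MF_n(\chi)=0$, Song--Weinkove~\cite{SW} showed that it is solvable
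exactly when some K\"ahler form in $[\chi]$ satisfies the cone condition
$F_{n-1}>0$. G.~Chen~\cite{Chen} and Song~\cite{Song} turned this into a
numerical criterion on subvarieties.

We consider two situations at the boundary of solvability. The pair
$(\chi,\omega)$ is \emph{$J$-semistable} if
\begin{equation}\label{eq:semistable}
\int_VF_p(\chi)\geq0
\quad\text{for every $p$-dimensional subvariety }V\subset M,\ 1\leq p\leq n.
\end{equation}
It satisfies the normalized \emph{smooth boundary cone condition} if
\begin{equation}\label{eq:boundary}
\int_MF_n(\chi)=0,\qquad F_{n-1}(\chi)\geq0\quad\text{on }M.
\end{equation}
Condition~\eqref{eq:boundary} is the stronger one. A prime divisor $D$ is
\emph{destabilizing} if $\int_DF_{n-1}(\chi)=0$.

The following two theorems are due to Fu--Zhang~\cite{FZ}. They state the
first with $c/4$ in place of $c$, and the second for $n\geq3$; for surfaces,
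see Fang--Lai--Song--Weinkove~\cite{FLSW}.

\begin{theorem}\label{thm:rigidity}
Assume~\eqref{eq:semistable}, and set
\begin{equation}\label{eq:c}
c:=\frac{2n\int_MF_n(\chi)+\int_M\omega^n}
{2n^2\int_M\chi\wedge\omega^{n-1}}>0.
\end{equation}
Let $S$ be the set of prime divisors $D$ with
$\int_DF_{n-1}(\chi)<c\int_D\omega^{n-1}$. Then every finite subset of $S$
is an exceptional family, and $\#S$ is at most the Picard number of $M$.
\end{theorem}

In particular, there are finitely many destabilizing prime divisors
$D_1,\ldots,D_m$. We write $Z$ for their union, which may be empty.

\begin{theorem}\label{thm:bounded}
Assume~\eqref{eq:boundary}. There is a $\chi$-plurisubharmonic function
$u_\infty\in L^\infty(M)\cap C^\infty(M\setminus Z)$ with
$\sup_Mu_\infty=0$ such that $\chi+\ddb u_\infty\geq\omega$ as currents and
\begin{equation}\label{eq:J}
(\chi+\ddb u_\infty)^n=n(\chi+\ddb u_\infty)^{n-1}\wedge\omega.
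\end{equation}
The equation holds in the Bedford--Taylor sense on $M$ and classically on
$M\setminus Z$.
\end{theorem}

Theorem~\ref{thm:rigidity} comes from the next inequality, in which
$T_{\ac}$ is the absolutely continuous part of $T$.

\begin{proposition}\label{prop:current}
Assume~\eqref{eq:semistable}. Every closed positive $(1,1)$-current $T$
satisfies
\[
\int_MF_{n-1}(\chi)\wedge T\geq c\int_M\omega^{n-1}\wedge T_{\ac}.
\]
\end{proposition}

We use the auxiliary equation of~\cite{FZ} and a Cauchy--Schwarz argument in
the manner of Chiose~\cite{Chiose} and Popovici~\cite{Popovici}.
Fu--Yau--Zhang--Zhang~\cite{FYZZ} have used such an argument for the LYZ
equation. Both \cite{FZ} and~\cite{FYZZ} first test against K\"ahler classes,
and then construct perturbed semistable pairs on a modification. Testing
against currents removes the second step.

The main difficulty in Theorem~\ref{thm:bounded} is to find a barrier.

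\begin{proposition}\label{prop:barrier}
Assume~\eqref{eq:boundary}. Let $s_i$ be a defining section of $D_i$, and fix
Hermitian metrics on the bundles $\mathcal O(D_i)$. There are a K\"ahler form
$\widehat\chi$ on $M$ with $F_{n-1}(\widehat\chi)>0$ and a function
\[
\rho=\varphi+\sum_{i=1}^ma_i\log\|s_i\|^2\leq0,
\qquad\varphi\in C^\infty(M),\quad a_i>0,
\]
such that $\chi+\ddb\rho=\widehat\chi$ on $M\setminus Z$.
\end{proposition}

Fu and Zhang take this barrier from Liu~\cite{Liu3,LiuB}, after verifying his
$J$-bigness hypothesis. Liu shows that an intersection matrix of the $D_i$ is
negative definite. For this he computes slopes of the $J$-functional and
proves a Hodge-type inequality on singular divisors, using degenerate
equations on their resolutions. He then applies a theorem of
Fang--Ma~\cite{FM24} to a perturbed class. The LYZ analogue in~\cite{FYZZ}
also passes through negative definiteness. More recently,
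Fang--Ma~\cite{FM26} constructed barriers for all $J$-semistable pairs, by a
cone-preserving version of Demailly's regularization, growth estimates and
gluing along subvarieties; see also~\cite{LiuS}.

Our proof uses none of these constructions. Since $\chi$ already lies in the
closed cone, it only has to be improved to first order on the hyperplanes
where $F_{n-1}(\chi)$ vanishes. This is a linear problem, and its obstruction
is a measure, which we rule out by a Lelong number argument. The proof needs
the smooth form $\chi$, so it does not recover the more general barriers
of~\cite{FM26}.

Given the barrier, the $C^0$ estimate in~\cite{FZ} combines a local
Alexandrov--Bakelman--Pucci (ABP) estimate with a second barrier of Jeffres
type, analyzed on a log resolution. We show that the ABP step alone suffices,
if it is applied to each of the functions $2^{-k}\rho$.

Section~2 lists the results that we quote. Section~3 proves
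Proposition~\ref{prop:current} and Theorem~\ref{thm:rigidity}. Section~4
constructs the barrier, and Section~5 proves Theorem~\ref{thm:bounded}.

\section{Preliminaries}

For a positive $(1,1)$-form $\eta$, let $\lambda_1\geq\cdots\geq\lambda_n$ be
its eigenvalues with respect to $\omega$, and write
$\sigma=\prod_i\lambda_i$ and $\Lambda=\sum_i\lambda_i$. For a complex
hyperplane $H\subset T_xM$, set
\[
p(\eta,H):=\tr_{\eta|_H}(\omega|_H),\qquad
P(\eta)(x):=\max_{H\subset T_xM}p(\eta,H)=\sum_{i\geq2}\frac1{\lambda_i}.
\]
Both are convex and nonincreasing in $\eta$. We extend $P$ by $+\infty$ to
degenerate semipositive forms. Since
\begin{equation}\label{eq:restriction}
F_{n-1}(\eta)|_H=\bigl(1-p(\eta,H)\bigr)\,\eta^{n-1}|_H,
\end{equation}
the conditions $F_{n-1}(\eta)>0$ and $F_{n-1}(\eta)\geq0$ mean $P(\eta)<1$
and $P(\eta)\leq1$.

In a coordinate chart, a subscript $r$ denotes convolution with a standard
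radial mollifier of radius $r$. On compact subsets of the chart, every
positive $(1,1)$-current $R$ satisfies
\begin{equation}\label{eq:jensen}
P(R_r)\leq(1+Cr)\bigl(P(R_{\ac})\bigr)_r,
\end{equation}
with $C$ independent of $R$ and $r$. Indeed, $R_r\geq(R_{\ac})_r$. Now apply
Jensen's inequality with $\omega$ frozen at the center $x$, and use
$\omega(x)\leq(1+Cr)\omega(y)$ for $|x-y|\leq r$.

We need one existence theorem, which is also a starting point
of~\cite{FZ,LiuB,FM26}.

\begin{theorem}[Chen {\cite[Theorems 1.11 and 1.14]{Chen}}]\label{thm:chen}
Let $\chi'$ be a K\"ahler form and $f>-\frac1{2n}$ a smooth function with
$\int_Mf\omega^n=\int_MF_n(\chi')\geq0$. Suppose that $P(\chi')<1$, or that
for some $\varepsilon>0$ all $p$-dimensional subvarieties $V$,
$1\leq p\leq n$, satisfy
$\int_VF_p(\chi')\geq(n-p)\varepsilon\int_V\chi'^p$. Then there is a K\"ahler
form $\eta\in[\chi']$ with $F_n(\eta)=f\omega^n$ and $P(\eta)<1$.
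\end{theorem}

Throughout, $\chi_t:=(1+t)\chi$ with $0<t\leq1$. We have
$F_p(\chi_t)=(1+t)^{p-1}(F_p(\chi)+t\chi^p)$, so under~\eqref{eq:semistable}
the theorem applies to $\chi_t$. In terms of eigenvalues, the equation
$F_n(\eta)=f\omega^n$ reads
\begin{equation}\label{eq:eigen}
1-P(\eta)=\frac1{\lambda_1}+\frac f\sigma.
\end{equation}

From Boucksom~\cite{Boucksom} we use the following facts. The modified nef
cone is the closure of the set of classes $[\pi_*\alpha]$, where
$\pi:\widetilde M\to M$ is a modification and $\alpha$ is a K\"ahler form on
$\widetilde M$. A finite family of prime divisors is \emph{exceptional} if no
nontrivial nonnegative combination of their classes is modified nef. The
classes of such a family are linearly independent.

We also use Siu's theorem~\cite{Siu} on the Lelong numbers $\nu(T,x)$ of a
closed positive $(1,1)$-current $T$. For $a>0$, the set
$\{\nu(T,\cdot)\geq a\}$ is a proper analytic subset. If
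$a_i=\inf_{D_i}\nu(T,\cdot)$, then $R=T-\sum_ia_i[D_i]$ is positive and
$\inf_{D_i}\nu(R,\cdot)=0$ for each $i$.

\section{Rigidity of the destabilizing prime divisors}

In this section we assume~\eqref{eq:semistable}. Put
\[
\kappa:=\int_MF_n(\chi)+\frac1{2n}\int_M\omega^n,
\qquad\text{so that}\qquad
c=\frac{\kappa}{n\int_M\chi\wedge\omega^{n-1}}.
\]
By a \emph{density} we mean a smooth function $g>0$ with
$\int_Mg\,\omega^n=1$.

\begin{lemma}\label{lem:margin}
For every $t$ and every density $g$, there is a K\"ahler form
$\eta\in[\chi_t]$ with
\[
1-P(\eta)\geq\frac{\kappa g}{\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\kappa_t=\int_MF_n(\chi_t)+\frac1{2n}\int_M\omega^n\geq\kappa$, and
apply Theorem~\ref{thm:chen} with $f=\kappa_tg-\frac1{2n}$. Since
$P(\eta)<1$, all $\lambda_i$ exceed $1$. By~\eqref{eq:eigen},
$(1-P(\eta))\sigma=\lambda_2\cdots\lambda_n+f\geq\kappa g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:current}]
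Write $\omega^{n-1}\wedge T_{\ac}=b\,\omega^n$ with $0\leq b\in L^1(M)$, and
take $\eta$ from Lemma~\ref{lem:margin}. By~\eqref{eq:restriction},
\[
F_{n-1}(\eta)\geq(1-P(\eta))\frac{\sigma}{\lambda_1}\,\omega^{n-1}
\geq\frac{\kappa g}{\Lambda}\,\omega^{n-1}.
\]
Also $\int_M\Lambda\,\omega^n=n(1+t)\int_M\chi\wedge\omega^{n-1}$. Since $T$
is closed, the Cauchy--Schwarz inequality gives
\[
\int_MF_{n-1}(\chi_t)\wedge T=\int_MF_{n-1}(\eta)\wedge T
\geq\kappa\int_M\frac{gb}{\Lambda}\,\omega^n
\geq\frac c{1+t}\Bigl(\int_M\sqrt{gb}\,\omega^n\Bigr)^2.
\]
Let $t\to0$. If $b=0$ we are done. Otherwise let $g\to b/\int_Mb\,\omega^n$
in $L^1$. Then $\sqrt g$ converges in $L^2$, and the last square tends to
$\int_Mb\,\omega^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Under a modification $\pi$, preimages of sets of measure zero have measure
zero. Hence $\pi_*\alpha$ is absolutely continuous for every K\"ahler form
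$\alpha$. By Proposition~\ref{prop:current} and continuity,
\[
\int_M\bigl(F_{n-1}(\chi)-c\,\omega^{n-1}\bigr)\wedge\beta\geq0
\]
for every modified nef class $\beta$. This linear function of $\beta$ is
negative on the class of each member of $S$, and so on every nontrivial
nonnegative combination of them. Thus the finite subsets of $S$ are
exceptional. Linear independence gives the bound on $\#S$.
\end{proof}

\section{The singular barrier under the smooth boundary cone condition}

From now on we assume~\eqref{eq:boundary}, so $P(\chi)\leq1$. In the compact
bundle of all tangent hyperplanes, consider the closed set
\[
\cN:=\{H: p(\chi,H)=1\}.
\]
For a real $(1,1)$-form $\gamma$ and a smooth function $\varphi$, define
\[
L(\gamma)(H):=-\frac{d}{ds}\Big|_{s=0}p(\chi+s\gamma,H)
=\tr\bigl(\chi_H^{-1}\gamma_H\chi_H^{-1}\omega_H\bigr),
\qquad\Delta\varphi:=L(\ddb\varphi).
\]
Here the subscript denotes the matrix of the restriction to $H$. If
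$\gamma|_H$ is semipositive and nonzero, then $L(\gamma)(H)>0$. By convexity
of $p$, every positive form $\eta$ satisfies
\begin{equation}\label{eq:tangent}
L(\eta-\chi)\geq1-P(\eta)\qquad\text{on }\cN.
\end{equation}

We look for a suitable $\gamma$ with $L(\gamma)>0$ on $\cN$. The use of
duality for such a purpose goes back to Harvey--Lawson~\cite{HL} and
Lamari~\cite{Lamari}. By analogy with Garnett~\cite{Garnett}, we call a
probability measure $\mu$ on $\cN$ \emph{harmonic} if
$\int\Delta\varphi\,d\mu=0$ for all $\varphi\in C^\infty(M)$. Functions on
$M$ and subsets of $M$ are pulled back to $\cN$ without change of notation.

\subsection{A current in the strict cone}

The first lemma is a form of Chen's mass concentration
theorem~\cite[Theorem~1.18]{Chen}; see~\cite{FM26,FLZZ} for formulations with
absolutely continuous parts. We derive it directly from
Lemma~\ref{lem:margin}.

\begin{lemma}\label{lem:strict}
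There are $\varepsilon>0$ and a closed positive current $T\in[\chi]$ such
that $P(T_{\ac})\leq1-\varepsilon$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\varepsilon=\kappa/(2^n\int_M\chi^n)$. For $g$ and $\eta$ as in
Lemma~\ref{lem:margin}, Cauchy--Schwarz gives
\begin{equation}\label{eq:average}
\int_Mg\,(1-P(\eta))\,\omega^n\geq\kappa\int_M\frac{g^2}\sigma\,\omega^n
\geq\frac{\kappa}{\int_M\eta^n}\geq\varepsilon.
\end{equation}
We claim that the constant $1-\varepsilon$ lies in the $L^2$-closure of the
convex set
\[
\mathcal A_t:=\{h\in L^2(M): h\geq P(\eta)\text{ for some K\"ahler form }
\eta\in[\chi_t]\}.
\]
If not, there are $g_0\in L^2$ and $\delta>0$ with
$\int_Mg_0(h-1+\varepsilon)\,\omega^n\geq\delta$ for all $h\in\mathcal A_t$.
Then $g_0\neq0$, and $g_0\geq0$ because $\mathcal A_t$ is stable under adding
nonnegative functions. Rescale $g_0$ and $\delta$ so that
$\int_Mg_0\,\omega^n=1$. Choose a density $g$ with
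$\|g-g_0\|_{L^1}<\delta$, and take the corresponding $\eta$. Since
$0<P(\eta)<1$, \eqref{eq:average} gives
$\int_Mg_0P(\eta)\,\omega^n<1-\varepsilon+\delta$. This is a contradiction,
and the claim follows.

So there are K\"ahler forms $\eta_k\in[\chi_{1/k}]$ and functions
$h_k\geq P(\eta_k)$ with $h_k\to1-\varepsilon$ in $L^2$. A subsequence of
$\eta_k$ converges weakly to a closed positive current $T\in[\chi]$. Applying
\eqref{eq:jensen} to $\eta_k$ and letting $k\to\infty$, we get
$P(T_r)\leq(1+Cr)(1-\varepsilon)$ in each chart. Finally $T_r\to T_{\ac}$
almost everywhere as $r\to0$.
\end{proof}

\subsection{Harmonic measures and analytic sets}

\begin{lemma}\label{lem:harmonic}
Let $\mu$ be harmonic. Every proper analytic subset $E\subset M$ with
$\mu(E)>0$ contains a destabilizing prime divisor.
\end{lemma}

\begin{proof}
Choose an irreducible analytic set $Y\subset E$ of least dimension with
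$\mu(Y)>0$. Then $\mu(Y\setminus Y_{\reg})=0$. We first show that
\begin{equation}\label{eq:cutoff}
\int_Y\Delta\varphi\,d\mu=0\qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
This is the cut-off argument known for pluriharmonic currents;
compare~\cite{Bassanelli}.

Take a quasi-plurisubharmonic function $v\leq0$ which is smooth off $Y$ and
tends to $-\infty$ along $Y$; see~\cite[Lemma~2.1]{DP}. Let $h$ be a smooth
convex function on $\mathbb R$ with $h=0$ on $(-\infty,-1]$ and $h(0)=1$. The
functions $w_k=h(v/k)$ are smooth, take values in $[0,1]$, and converge
pointwise to $\mathbf 1_{M\setminus Y}$. They satisfy $\Delta w_k\geq-C/k$
and $\int\Delta w_k\,d\mu=0$, so $\int|\Delta w_k|\,d\mu\to0$. From
$\int\Delta(w_k^2)\,d\mu=0$ we then get
\[
\int L(\sqrt{-1}\partial w_k\wedge\bar\partial w_k)\,d\mu
=-\int w_k\Delta w_k\,d\mu\longrightarrow0.
\]
Now expand $\int\Delta(w_k\varphi)\,d\mu=0$. The term with
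$\varphi\Delta w_k$ tends to zero, and by Cauchy--Schwarz so do the cross
terms. Hence $\int_{M\setminus Y}\Delta\varphi\,d\mu=0$, which
proves~\eqref{eq:cutoff}.

Apply~\eqref{eq:cutoff} to $\varphi=\zeta|f|^2$, where $f$ is a local
holomorphic function vanishing on $Y$ and $\zeta\geq0$ is a cut-off function.
At points of $Y$ we have $\ddb\varphi=\zeta\sqrt{-1}\,df\wedge d\bar f$.
Thus $\zeta\,df|_H=0$ for $\mu$-almost every $H$ over $Y$. Using countably
many such pairs $(\zeta,f)$, we find that $H\subset T_xY$ for $\mu$-almost
every $H$ over $Y_{\reg}$. Therefore $Y$ is a divisor, and $H=T_xY$ holds
$\mu$-almost everywhere over $Y$.

Let $\mu_Y$ be the projection of $\mu|_Y$ to $Y_{\reg}$. The number
$\Delta\varphi(T_xY)$ depends only on $\varphi|_Y$, and defines a
second-order elliptic operator on $Y_{\reg}$ with smooth coefficients. Every
function in $C_c^\infty(Y_{\reg})$ extends smoothly to $M$, so
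\eqref{eq:cutoff} says that $\mu_Y$ solves the adjoint equation. By elliptic
regularity, $\mu_Y$ is a smooth nonnegative multiple of the volume form.
Since $Y_{\reg}$ is connected, the strong maximum principle shows that this
multiple is everywhere positive. Hence $T_xY\in\cN$ for almost every
$x\in Y_{\reg}$ with respect to volume. By~\eqref{eq:restriction},
$\int_YF_{n-1}(\chi)=0$.
\end{proof}

\subsection{Construction of the barrier}

Fix finitely many charts $U_j$ and real functions
$\zeta_j\in C_c^\infty(U_j)$ with $\sum_j\zeta_j^2=1$. For a
quasi-plurisubharmonic function $\psi$ and small $r$, let $\psi_{j,r}$ be its
mollification in $U_j$, defined near $\operatorname{supp}\zeta_j$. Set
\[
d_r(x):=\max\{\psi_{j,r}(x)-\psi_{k,r}(x):
x\in\operatorname{supp}\zeta_j\cap\operatorname{supp}\zeta_k\}.
\]
The following is a pointwise version of an observation of
B\l ocki--Ko\l odziej~\cite{BK}.

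\begin{lemma}\label{lem:charts}
The functions $d_r$ are uniformly bounded, and $d_r(x)\to0$ as $r\to0$ at
every point $x$ where the Lelong number of $\psi$ vanishes.
\end{lemma}

\begin{proof}
Work in the chart $U_j$. Adding $C|z|^2$ to $\psi$ changes
$\psi_{j,r}-\psi_{k,r}$ by $O(r)$, so we may assume that $\psi$ is
plurisubharmonic near $\operatorname{supp}\zeta_j$. Both $\psi_{j,r}(x)$ and
$\psi_{k,r}(x)$ are averages of $\psi$ with weights at most $Cs^{-2n}$
supported in $B(x,s)$, where $s$ is a fixed multiple of $r$.

Let $\Psi(s)$ be the maximum of $\psi$ on $\overline B(x,s)$, attained at
$y$. The function $\Psi(3s)-\psi$ is nonnegative on $B(y,2s)\supset B(x,s)$.
By the submean inequality, its mean over $B(y,2s)$ is at most
$\Psi(3s)-\Psi(s)$. Its two weighted averages therefore lie between $0$ and
$C(\Psi(3s)-\Psi(s))$, and so
\[
|\psi_{j,r}(x)-\psi_{k,r}(x)|\leq C\bigl(\Psi(3s)-\Psi(s)\bigr).
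\]
Since $\Psi$ is convex in $\log s$, the right side decreases to a multiple of
the Lelong number as $s\downarrow0$. For a fixed $s$ it is bounded uniformly
in $x$, because $\psi$ is integrable and bounded above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Write $[D_i]=\theta_i+\frac1{2\pi}\ddb\log\|s_i\|^2$ with $\theta_i$ smooth.
We claim that some form
\begin{equation}\label{eq:gamma}
\gamma=\ddb\varphi-\sum_ia_i\theta_i,
\qquad\varphi\in C^\infty(M),\quad a_i\geq0,
\end{equation}
satisfies $L(\gamma)>0$ on $\cN$.

The claim implies the proposition. Indeed, increasing the $a_i$ slightly, we
may assume that they are positive. We have
$p(\chi+s\gamma,H)=p(\chi,H)-sL(\gamma)(H)+O(s^2)$ uniformly in $H$. On a
neighborhood of $\cN$ the function $L(\gamma)$ has a positive lower bound,
and outside it $1-p(\chi,\cdot)$ has one. So for small $s>0$ the form
$\widehat\chi=\chi+s\gamma$ is K\"ahler and $P(\widehat\chi)<1$. Take
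$\rho=s(\varphi+\frac1{2\pi}\sum_ia_i\log\|s_i\|^2)-C$.

Suppose that the claim fails. Then $\cN\neq\varnothing$, and the convex cone
of the functions $L(\gamma)$ misses the open cone of positive functions in
$C^0(\cN)$. The Hahn--Banach theorem gives a probability measure $\mu$ on
$\cN$ with
\begin{equation}\label{eq:dual}
\int L(\gamma)\,d\mu\leq0\qquad\text{for all $\gamma$ as in~\eqref{eq:gamma}}.
\end{equation}
Taking $\gamma=\pm\ddb\varphi$ shows that $\mu$ is harmonic.

Let $T$ and $\varepsilon$ be given by Lemma~\ref{lem:strict}. Put
$a_i=\inf_{D_i}\nu(T,\cdot)$ and $\theta=\sum_ia_i\theta_i$, and write
\[
R:=T-\sum_ia_i[D_i]=\chi-\theta+\ddb\psi\geq0
\]
with $\psi$ quasi-plurisubharmonic. The analytic sets
$\{\nu(R,\cdot)\geq1/k\}$ contain no $D_i$, so they are $\mu$-null by
Lemma~\ref{lem:harmonic}. By Lemma~\ref{lem:charts}, the functions $d_r$
associated with $\psi$ tend to zero boundedly $\mu$-almost everywhere.

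We have $R_{\ac}=T_{\ac}$, and $\ddb\psi_{j,r}-\theta=R_r-\chi+O(r)$ in the
chart $U_j$. Hence \eqref{eq:jensen} and~\eqref{eq:tangent} give
\begin{equation}\label{eq:local}
L(\ddb\psi_{j,r}-\theta)\geq\varepsilon-Cr
\qquad\text{on $\cN$ over }\operatorname{supp}\zeta_j.
\end{equation}
We glue these functions as in Demailly~\cite{Demailly}. For $\delta>0$, set
\[
\varphi:=\delta\log\sum_j\zeta_j^2e^{\psi_{j,r}/\delta}\in C^\infty(M),
\qquad q_j:=\zeta_j^2e^{(\psi_{j,r}-\varphi)/\delta}.
\]
Then $\sum_jq_j=1$ and $q_j\leq\zeta_j^2e^{d_r/\delta}$. To bound
$\ddb\varphi$ from below at $x$, we may omit the indices with $\zeta_j(x)=0$,
since this gives a smaller function with the same value at $x$. The function
$\log\sum_je^{y_j}$ is convex, and $\zeta_j^2\ddb\log\zeta_j^2\geq-C\omega$.
Therefore
\[
\ddb\varphi\geq\sum_jq_j\,\ddb\bigl(\psi_{j,r}+\delta\log\zeta_j^2\bigr)
\geq\sum_jq_j\,\ddb\psi_{j,r}-C\delta e^{d_r/\delta}\omega.
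\]
With \eqref{eq:dual} and~\eqref{eq:local}, this yields
\[
0\geq\int L(\ddb\varphi-\theta)\,d\mu
\geq\varepsilon-Cr-C\delta\int e^{d_r/\delta}\,d\mu,
\]
where $C$ is independent of $r$ and $\delta$. Letting $r\to0$, we get
$\varepsilon\leq C\delta$ by dominated convergence. This is false for small
$\delta$, and the claim is proved.
\end{proof}

\section{The bounded potential solution}

\subsection{The approximating equations}

Let $c_t=t(1+t)^{n-1}\int_M\chi^n/\int_M\omega^n$. Theorem~\ref{thm:chen}
gives smooth functions $u_t$ with
\[
\eta_t:=\chi_t+\ddb u_t>0,\qquad F_n(\eta_t)=c_t\omega^n,\qquad\sup_Mu_t=0.
\]
Below, $\lambda_i$, $\sigma$ and $\Lambda$ refer to $\eta_t$, and constants
do not depend on $t$. Put $q=c_t/\sigma>0$. The equation says
$\sum_i\lambda_i^{-1}+q=1$. Hence $\eta_t>\omega$ and
\begin{equation}\label{eq:gap}
1-P(\eta_t)=\frac1{\lambda_1}+q\leq\frac C{\lambda_1}.
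\end{equation}
The $u_t$ belong to the set of $2\chi$-plurisubharmonic functions with
supremum $0$, which is compact in $L^1$. Fix $\rho$ and $\widehat\chi$ as in
Proposition~\ref{prop:barrier}, and choose $\tau>0$ such that
\[
\widehat\chi-\tau\omega>0,\qquad P(\widehat\chi-\tau\omega)\leq1-\tau.
\]

\subsection{Global $C^0$ estimate}

We use the ABP argument of B\l ocki~\cite{Blocki} and
Sz\'ekelyhidi~\cite{Sz}, which is applied to $u_t-\rho$ in~\cite{FZ}. For
$u_t-\delta\rho$ it loses only a power of $\delta$. This loss is harmless
because $\rho$ lies in every $L^p$, $p<\infty$.

\begin{proposition}\label{prop:C0}
We have $-C\leq u_t\leq0$ on $M$.
\end{proposition}

\begin{proof}
For $0<\delta\leq1$, let $v=u_t-\delta\rho$ and $I(\delta)=\min_Mv$. The
minimum is attained off $Z$, since $v\to+\infty$ along $Z$. We first find a
set $\Gamma\subset M\setminus Z$ with
\begin{equation}\label{eq:contact}
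v\leq I(\delta)+C\delta\quad\text{on }\Gamma,
\qquad\operatorname{Vol}(\Gamma)\geq C^{-1}\delta^{4n},
\end{equation}
where $C$ is also independent of $\delta$.

Center a coordinate ball $B=\{|z|<r\}$ at a minimum point, with
$C^{-1}\omega\leq\ddb|z|^2\leq\omega$ on $\overline B$. Here $r$ and $C$
depend only on $(M,\omega)$. Put $w=v+\tau\delta|z|^2$ and
\[
\Gamma:=\{z\in B\setminus Z: D^2w(z)\geq0,\ w(z)\leq I(\delta)+\tau\delta r^2\},
\]
where $D^2w$ is the real Hessian. If $\xi\in\mathbb R^{2n}$ and
$|\xi|<\tau\delta r$, then $w-\xi\cdot z$ is larger on $\partial B$ than at
$0$. It therefore has an interior minimum, which lies in $\Gamma$. So
$Dw(\Gamma)$ contains a ball of radius $\tau\delta r$, and the area formula
gives
\[
\delta^{2n}\leq C\int_\Gamma\det D^2w.
\]
On $\Gamma$ we have $\ddb v\geq-\tau\delta\omega$, so
\[
\eta_t=(1+t-\delta)\chi+\delta\widehat\chi+\ddb v
\geq(1-\delta)\chi+\delta(\widehat\chi-\tau\omega).
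\]
By convexity, $P(\eta_t)\leq1-\tau\delta$ there, and~\eqref{eq:gap} gives
$\lambda_1\leq C/\delta$. Since $\ddb v\leq\eta_t$, the semipositive matrix
$D^2w$ has trace at most $C/\delta$. Hence $\det D^2w\leq C\delta^{-2n}$ on
$\Gamma$, and \eqref{eq:contact} follows.

Take $\delta=1$. Since $u_t\leq v$ and $\|u_t\|_{L^1}\leq C$,
\eqref{eq:contact} gives $I(1)\geq-C$.

Now let $\delta\leq\frac12$. Since $\rho\in L^{8n}(M)$, the volume bound
in~\eqref{eq:contact} gives a point $x\in\Gamma$ with
$|\rho(x)|\leq C\delta^{-1/2}$. Thus
\[
I(2\delta)\leq v(x)+\delta|\rho(x)|\leq I(\delta)+C\sqrt\delta.
\]
Summing over $\delta=2^{-1},\ldots,2^{-k}$, we obtain
$u_t-2^{-k}\rho\geq I(2^{-k})\geq-C$ with $C$ independent of $k$. Letting
$k\to\infty$ gives $u_t\geq-C$ on $M\setminus Z$, and hence on $M$.
\end{proof}

\subsection{Second-order estimate}

This step is the standard computation of Song--Weinkove~\cite{SW} and
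Chen~\cite{Chen}, as in~\cite{FZ}.

\begin{proposition}\label{prop:C2}
There is $A>0$ such that $\tr_\omega\eta_t\leq Ce^{-A\rho}$ on
$M\setminus Z$.
\end{proposition}

\begin{proof}
At a given point, take normal coordinates for $\omega$ in which
$\eta_t=(g_{i\bar j})$ is diagonal with entries $\lambda_i$. The linearized
operator is $\mathcal Lf=\sum_iG^if_{i\bar i}$, where
$G^i=\lambda_i^{-2}+q\lambda_i^{-1}\in(0,1)$. Apply
$\partial_k\partial_{\bar k}$ to $\tr_{\eta_t}\omega+q=1$. The second
derivatives of $\omega$ contribute a bounded term, and we get
\[
\sum_iG^ig_{i\bar i,k\bar k}
=\sum_{i,j}\frac{G^i|g_{i\bar j,k}|^2}{\lambda_j}
+\sum_{i,j}\frac{|g_{j\bar i,k}|^2}{\lambda_i^2\lambda_j}
+q\Bigl|\sum_i\frac{g_{i\bar i,k}}{\lambda_i}\Bigr|^2+O(1).
\]
Of the nonnegative terms on the right, keep only those with $j=k$ in the
first sum. Sum over $k$, and use $g_{i\bar k,k}=g_{k\bar k,i}$ and
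$g_{i\bar i,k\bar k}=g_{k\bar k,i\bar i}$. By Cauchy--Schwarz,
\[
\mathcal L\Lambda\geq\sum_{i,k}\frac{G^i|g_{k\bar k,i}|^2}{\lambda_k}-C\Lambda
\geq\sum_i\frac{G^i|\partial_i\Lambda|^2}{\Lambda}-C\Lambda.
\]
That is, $\mathcal L\log\Lambda\geq-C_0$.

Let $b_i=\widehat\chi_{i\bar i}$. A positive Hermitian matrix $B$ satisfies
$(B^{-1})_{i\bar i}\geq1/B_{i\bar i}$, so
$\sum_{i\geq2}b_i^{-1}\leq P(\widehat\chi)\leq1-\tau$. Using
$b_i\lambda_i^{-2}\geq2\lambda_i^{-1}-b_i^{-1}$ and~\eqref{eq:gap}, we find
on $M\setminus Z$ that
\begin{align*}
\mathcal L(\rho-u_t)&\geq\sum_iG^i(b_i-\lambda_i)
\geq\sum_{i\geq2}\frac{b_i}{\lambda_i^2}-1-nq\\
&\geq2P(\eta_t)-2+\tau-nq\geq\tau-\frac C{\lambda_1}.
\end{align*}
Let $A=(C_0+1)/\tau$. The function $Q=\log\Lambda+A(\rho-u_t)$ attains its
maximum off $Z$. There $0\geq\mathcal LQ\geq1-AC/\lambda_1$, so
$\Lambda\leq C$ at that point. Since $\rho\leq0$,
Proposition~\ref{prop:C0} gives $Q\leq C$ everywhere. As $u_t\leq0$, the
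estimate follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
On each compact set $K\subset M\setminus Z$ we have $|u_t|\leq C$ and
$\omega\leq\eta_t\leq C_K\omega$. On this range the operator
$\eta\mapsto-\tr_\eta\omega-c_t\omega^n/\eta^n$ is concave and uniformly
elliptic. The complex Evans--Krylov estimate~\cite{TWWY} and the Schauder
estimates therefore bound all derivatives of $u_t$ locally on $M\setminus Z$,
uniformly in $t$.

Along a sequence $t\to0$, the functions $u_t$ converge in $L^1(M)$ and in
$C^\infty_{\mathrm{loc}}(M\setminus Z)$ to a quasi-plurisubharmonic function
$u_\infty$ with $\sup_Mu_\infty=0$. It is bounded by
Proposition~\ref{prop:C0}, and $\eta_t>\omega$ gives
$\chi+\ddb u_\infty\geq\omega$. Since $c_t\to0$, equation~\eqref{eq:J} holds
on $M\setminus Z$. Bedford--Taylor products of currents with bounded
potentials put no mass on the pluripolar set $Z$~\cite{BT}.
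Hence~\eqref{eq:J} holds on $M$.
\end{proof}

\end{document}
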